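\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{crllr}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfntn}[thrm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\um}{\underline{\mu}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\overline{B}}
\newcommand{\cM}{\overline{M}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Adaptive Modes Inference at the Exact Separation Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate the number $k$ of modes of a density on $[0,1]^d$, their locations and the associated local maxima. As in the model of Henneuse, the density is piecewise $\alpha$-H\"older and its discontinuity set has positive $\mu$-reach. We give a procedure that uses no parameter of the model. It recovers $k$ once the separation of the modes exceeds a constant times $(\log n/n)^{1/(d+2\alpha)}$, and it estimates the locations and the maxima at the rates $(\log(ek)/n)^{1/(d+2\alpha)}$ and $(\log(ek)/n)^{\alpha/(d+2\alpha)}$. These three orders are optimal, logarithms included. We also find their dependence on $\mu$ and the price of not knowing $\mu$, exactly when $d\ge3$ and up to a factor $\log^2(1/\mu)$ in one term when $d=2$. For $d\geq 3$, adaptation to all $\mu\ge\um$ is free if and only if $\um\gtrsim(\log n)^{-1/d}$.
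\end{abstract}

\section{Introduction}
The modes of a density are used as cluster centres, and their number is often read as a number of subpopulations; see the survey \cite{Chacon}. The theory for a single mode, started by Parzen \cite{Parzen}, is well developed. If
\[
C\|x-y\|^{\alpha}\le f(x)-f(y)\le L\|x-y\|^{\alpha}
\]
near the global mode $x$, the minimax rate for locating $x$ is $n^{-1/(d+2\alpha)}$ \cite{DL,AQZ}. Arias-Castro, Qiao and Zheng \cite{AQZ} attain it without knowing $\alpha$, provided that two tuning constants are large enough.

With several modes one must also decide which bumps of the data are real. The estimators of \cite{DK,JK} and the recent one of \cite{ST} prune the level sets of a density estimate. With suitable tuning, they locate the salient modes of regular densities at rates that are optimal up to logarithmic factors. Multiscale tests \cite{DW,Eckle} give confidence statements on modes, again with logarithmic losses. For discontinuous densities, Steinwart \cite{Steinwart} adaptively estimates the first split of the cluster tree, which is a different target.

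The closest work is that of Henneuse \cite{Henneuse}. It considers piecewise $(L,\alpha)$-H\"older densities whose discontinuity set has positive $\mu$-reach, and which decrease at least like $C\|x-y\|^\alpha$ up to distance $h_0$ from each mode $x$. Put $h_n=(\log n/n)^{1/(d+2\alpha)}$. The main theorem there \cite[Theorem 4.2]{Henneuse} states that, when $h_0/h_n$ is large, a persistence-based procedure finds the number of modes, their locations within $O(h_n)$, and the local maxima within $O(h_n^\alpha)$. Three questions remain.

The first is adaptation. The procedure needs $\alpha$, $\mu$ and the prominence $Ch_0^\alpha$. A variant dispenses with the prominence, but only when $h_0\gtrsim\sqrt{h_n}$, and the dependence on $\mu$ is singled out in \cite[Section 7]{Henneuse} as an open problem. The second concerns logarithms: the lower bounds of \cite{Henneuse} are $n^{-1/(d+2\alpha)}$ for the separation and $(\log(1/h_0)/n)^{1/(d+2\alpha)}$ for the locations, and neither matches $h_n$ in general. The third is the cost of the geometry, since the constants depend on $\mu$ in an unspecified way.

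\subsection*{Contribution}
We answer the three questions in terms of the function
\begin{equation}\label{eq:Psi}
\Psi(\mu,t)=t\,\mu^{1-d}+\mu^{-d}.
\end{equation}
At a fixed confidence level, the results are as follows.
\begin{itemize}
\item \emph{Adaptation.} A single procedure with no input works for all fixed values of the parameters, as soon as $h_0$ exceeds a constant times $h_n$ (Corollary \ref{cor:free}). The order $h_n$ cannot be improved, even when the parameters are known.
\item \emph{Threshold.} To count the modes at aperture $\mu$, knowing only that $\mu\ge\um$, the condition
\[
nh_0^{d+2\alpha}\gtrsim \mu^{1-d}\log n+\um^{-d}
\]
is sufficient (Theorem \ref{thm:main}) and necessary (Theorem \ref{thm:threshold}). The first term pays for finding the true modes. The second pays for discarding the false ones.
\item \emph{Rates.} Above the threshold, the minimax errors for the locations and the maxima are $h$ and $h^\alpha$, where $nh^{d+2\alpha}=\Psi(\mu,\log(ek))$ (Theorems \ref{thm:main} and \ref{thm:rates}). They are attained without knowing $k$ or $\mu$, and they do not depend on $\um$.
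\end{itemize}
There is one exception. When $d=2$, our lower bounds for the terms $\mu^{-d}$ and $\um^{-d}$ lose a squared logarithm of the aperture. This has no effect when the aperture is fixed.

The procedure replaces histogram cells by lattice animals, that is, connected unions of cells, which can follow a thin piece of unknown shape. It lists candidate modes at many scales. Testing every candidate again would be too costly, so a second sample tests only a few \emph{witnesses} per list. They are chosen so that a list that is too long must have a false witness, and this is what makes adaptation free at the threshold. The lists that survive reveal $\alpha$, and a third sample refines the estimates.

Several tools are borrowed. Scanning over connected sets of cells is studied in \cite{ACD}. That a two-sided power law allows the exponent to be estimated is the self-similarity idea of \cite{PT,GN}. The last step is in the spirit of Lepski's method \cite{Lepski}. The lower bound for the term $\mu^{-d}$ uses a smooth version of the unpredictable paths of \cite{BPP,HM}, which were applied to detection in \cite{ACHZ}.

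Section \ref{sec:background} fixes the geometric notions and Section \ref{sec:framework} the model. Section \ref{sec:results} describes the procedure and states the results, which are proved in Section \ref{sec:proofs}. Two geometric lemmas are proved in the Appendix.

\section{Background}\label{sec:background}
We write $\|\cdot\|$ for the Euclidean norm, $B(x,r)$ and $\cB(x,r)$ for open and closed balls, $e_1$ for the first basis vector, and $|\cdot|$ for volume or cardinality.

\subsection{Generalized gradient and $\mu$-reach}
Let $\Sigma$ be compact, let $d_\Sigma$ be the distance to $\Sigma$, and for $x\notin\Sigma$ let $\Gamma(x)$ be the set of points of $\Sigma$ closest to $x$. The centre $\Theta(x)$ of the smallest ball containing $\Gamma(x)$ is also the projection of $x$ on the convex hull of $\Gamma(x)$. Following \cite{CCL}, set $\nabla_\Sigma(x)=(x-\Theta(x))/d_\Sigma(x)$ and
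\[
\operatorname{reach}_\mu(\Sigma)=\inf\{d_\Sigma(x):x\in[0,1]^d\setminus\Sigma,\ \|\nabla_\Sigma(x)\|<\mu\}.
\]
The one-sided derivative of $d_\Sigma$ in a direction $v$ is $\partial_vd_\Sigma(x)=\min_{y\in\Gamma(x)}\langle x-y,v\rangle/d_\Sigma(x)$. Hence
\begin{equation}\label{eq:slope}
\|\nabla_\Sigma(x)\|=\max_{\|v\|=1}\big(\partial_vd_\Sigma(x)\big)_+ .
\end{equation}
On the axis of a circular cone this quantity is the sine of the half-angle. For this reason we call $\mu$ the aperture.

\subsection{Lattice animals}
A \textbf{$(w,N)$-animal} is a connected union of $N$ closed cells of the grid $w\mathbb Z^d$. At most $9^{dN}$ of them contain a given cell, since a depth-first tour of a spanning tree has fewer than $2N$ steps, with at most $3^d$ choices each. For an animal $A$ we put $\bar f(A)=|A|^{-1}\int_Af$. Given $n$ observations from $f$, we let $\hat f(A)$ be the number of observations in $A$ divided by $n|A|$.

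\section{Framework}\label{sec:framework}
We observe $3n$ independent points with density $f$; the factor $3$ only lightens the notation. Let $0<C<L$, $\alpha,\mu\in(0,1]$, $R_\mu>0$ and $h_0\in(0,1/2]$. The class $S_d(L,\alpha,\mu,R_\mu,C,h_0)$ of \cite{Henneuse} consists of the densities on $[0,1]^d$ with the following properties.
\begin{itemize}
\item \textbf{A1.} There are disjoint open sets $M_1,\dots,M_l$ with $\bigcup_i\cM_i=[0,1]^d$, such that $|f(x)-f(y)|\le L\|x-y\|^\alpha$ whenever $x$ and $y$ lie in the same $M_i$.
\item \textbf{A2.} At each point, $f$ equals its upper limit along $\bigcup_iM_i$.
\item \textbf{A3.} $\operatorname{reach}_\mu(\bigcup_{i\in I}\partial M_i)\ge R_\mu$ for every $I\subset\{1,\dots,l\}$.
\item \textbf{A4.} If $x$ is a local maximum and $\|y-x\|<h_0$, then $f(x)-f(y)\ge C\|x-y\|^\alpha$.
\end{itemize}
Boundaries are taken in $\R^d$, so the faces of the cube count. Without this convention a piece could be an arbitrarily thin slab along a face, invisible to every procedure. The cube itself is an admissible piece when $\mu\le d^{-1/2}$ and $R_\mu\le1/2$. When $d=1$, \textbf{A3} does not depend on $\mu$, and we take $\mu=1$.

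Our upper bounds hold on a larger class, with no pieces and no continuity. For $\alpha\in(0,2]$, let $T_d(L,\alpha,\mu,R,C,h_0,\kappa)$ be the set of upper semicontinuous densities $f:\R^d\to[0,\kappa]$ that vanish outside $[0,1]^d$ and satisfy the next two conditions. A \emph{mode} is a local maximum at which $f>0$.
\begin{itemize}
\item \textbf{B1.} For all $x\in\R^d$ and $0<r\le R$, there is a path $P$ in $\{y:r/2\le\|y-x\|\le r\}$, with endpoints at least $r/4$ apart, such that $f\ge f(x)-Lr^\alpha$ at all points within distance $\mu r/8$ of $P$.
\item \textbf{B2.} If $x$ is a mode and $y\in B(x,h_0)$, then $f(x)-f(y)\ge C\|x-y\|^\alpha$.
\end{itemize}
For example, a $C^2$ density on $\R^d$ supported in the cube satisfies \textbf{B1} with $\alpha=2$ and $\mu=1$: take for $P$ a segment in the direction of the gradient. The following lemma is proved in Appendix \ref{app:inclusion}.

\begin{lmm}\label{lem:inclusion}
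After extension by zero, $S_d(L,\alpha,\mu,R_\mu,C,h_0)\subset T_d(2L,\alpha,\mu,R_\mu/3,C,h_0,\kappa)$, with the same modes and with $\kappa$ depending only on $d$, $L$ and $R_\mu$.
\end{lmm}

We denote the modes by $x_1,\dots,x_k$ and set $m_i=f(x_i)$. By \textbf{B2}, distinct modes are at least $h_0$ apart, so $1\le k\lesssim h_0^{-d}$.

\section{Procedure description and results}\label{sec:results}
\subsection{The procedure}
The procedure has three inputs: an error level $\eta\in(0,1/4]$, a smallest aperture $\um\in(0,1]$, and a safety factor $\Lambda\ge e$. Universal values are given in Corollary \ref{cor:free}. The data are split into three samples of size $n$, with empirical averages $\hat f_1,\hat f_2,\hat f_3$. Ties are broken by a fixed rule, and the output is arbitrary if some step cannot be carried out.

\medskip\noindent\textbf{Calibration.} Let $s(w)=\sqrt{12d/(nw^d)}$. Let $\mathcal W$ be the set of powers of two $w\le1$ with $s(w)\le1/4$, and let $w_{\min}$ be its smallest element. Put
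\[
N_1=\lceil3\log(n/\eta)\rceil,\qquad N_2=\Big\lceil8d\log\frac{\log n}{\eta\um}\Big\rceil,\qquad \Xi=\Lambda\Psi(\um,N_2).
\]
Let $\hat\kappa$ be four times the maximum of $\hat f_1$ over the $(w_{\min},N_1)$-animals. The noise level at resolution $w$ is $\sigma(w)=3\sqrt{\hat\kappa}\,s(w)$. A \textbf{scale} is a pair $\tau=(r,w)\in\mathcal W^2$ such that
\begin{equation}\label{eq:scale}
\Xi\le(r/w)^d\le\Xi\log^2n\qquad\text{and}\qquad r\le(\Xi/n)^{1/(d+5)}.
\end{equation}
The following local notion takes the place of the lifetime in a persistence diagram.

\begin{dfntn}
A point $z$ is an \textbf{$(r,w,N)$-peak} of $\hat f$ if there is a $(w,N)$-animal $A\subset\cB(z,r)$ such that $\hat f(A)>\hat f(A')+4\sigma(w)$ for every $(w,N)$-animal $A'$ contained in the shell $\{y:2r\le\|y-z\|\le10r\}$.
\end{dfntn}

\noindent\textbf{Step 1: candidates.} For each scale $\tau=(r,w)$, consider the points of the grid $\frac r{2\sqrt d}\mathbb Z^d$ that lie within $r$ of the cube and are $(r,w,N_1)$-peaks of $\hat f_1$. Let $Z_\tau$ be a maximal subset of them with mutual distances at least $80r$.

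\medskip\noindent\textbf{Step 2: witnesses.} Suppose that $Z_\tau\ne\emptyset$. The witnesses of $\tau=(r,w)$ are:
\begin{itemize}
\item the two points of a closest pair of $Z_\tau$, if $|Z_\tau|\ge2$;
\item for each scale $\tau'$ with $Z_{\tau'}\neq\emptyset$, one point of $Z_\tau$ at maximal distance from $Z_{\tau'}$.
\end{itemize}
Such a scale is \textbf{confirmed} if all its witnesses are $(12r,w,N_2)$-peaks of $\hat f_2$.

\medskip\noindent\textbf{Step 3: number of modes.} Let $\hat\alpha$ be the minimum of $\log\sigma(w)/\log r$ over the confirmed scales. A confirmed scale is \textbf{retained} if $\sigma(w)\ge r^{\hat\alpha}/\log\Lambda$. Set
\[
\hat k=\max\{|Z_\tau|:\tau\text{ is retained}\}.
\]
Among the retained scales with $|Z_\tau|=\hat k$, let $\hat\tau=(\hat r,\hat w)$ maximize $\min\{r^{\hat\alpha},\sigma(w)\}$. Write $Z_{\hat\tau}=\{z_1,\dots,z_{\hat k}\}$ and $W_i=\cB(z_i,4\hat r)$.

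\medskip\noindent\textbf{Step 4: locations and maxima.} Let $t=\lceil\log(\hat k/\eta)\rceil$. Let $w_0$ be the largest element of $\mathcal W$ with $\sigma(w_0)\ge(t/n)^{\hat\alpha/(d+2\hat\alpha)}$, and let $w_j=2^{-j}w_0$. Define
\begin{equation}\label{eq:mhat}
\hat m_i=\max\big\{\hat f_3(A)-2\sigma(w_j):\ j\ge0,\ w_j\in\mathcal W,\ A\subset W_i\text{ is a }(w_j,t+j^2)\text{-animal}\big\}.
\end{equation}
Finally, $\hat x_i$ is the coordinatewise median of the uniform law on a maximizing animal.

\subsection{Upper bounds}
\begin{thrm}\label{thm:main}
Let $\alpha\in(0,2]$ and $\eps\in(0,1)$. There is a constant $K_0$, depending only on $\theta=(d,L,\alpha,R,C,\kappa,\eps)$, with the following property. Suppose that $\um\le\mu\le1$, $K_0\le\Lambda\le\log n$, $\Psi(\um,\log(1/\eta))\le n^{1-\eps}$ and
\begin{equation}\label{eq:sep}
nh_0^{d+2\alpha}\ge K_0\Big(\mu^{1-d}\log n+\Lambda^2\,\Psi\big(\um,\log(1/\eta)\big)\Big).
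\end{equation}
Then for every $f\in T_d(L,\alpha,\mu,R,C,h_0,\kappa)$, with probability at least $1-\eps\eta$, we have $\hat k=k$ and, after relabelling,
\[
\max_{i\le k}\|\hat x_i-x_i\|\le K_0\Big(\frac{\Psi(\mu,\log(k/\eta))}n\Big)^{\frac1{d+2\alpha}},\qquad
\max_{i\le k}|\hat m_i-m_i|\le K_0\Big(\frac{\Psi(\mu,\log(k/\eta))}n\Big)^{\frac\alpha{d+2\alpha}}.
\]
\end{thrm}

The quantities $\mu$, $\um$, $\eta$, $h_0$ and $k$ may all vary with $n$. The procedure does not use $\eps$, and $(\log\log n)^{d+2}=o(\log n)$. With Lemma \ref{lem:inclusion}, this gives the following.

\begin{crllr}\label{cor:free}
Run the procedure with $\eta=1/4$ and $\Lambda=1/\um=\log\log n$. For all $d,L,\alpha,\mu,R_\mu,C$ and $\eps\in(0,1)$ there is a constant $K'$ such that the following holds for all $n\ge K'$, all $h_0\ge K'(\log n/n)^{1/(d+2\alpha)}$ and all $f\in S_d(L,\alpha,\mu,R_\mu,C,h_0)$. With probability at least $1-\eps$, we have $\hat k=k$ and, after relabelling,
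\[
\max_{i\le k}\|\hat x_i-x_i\|\le K'\Big(\frac{\log(ek)}n\Big)^{\frac1{d+2\alpha}},\qquad
\max_{i\le k}|\hat m_i-m_i|\le K'\Big(\frac{\log(ek)}n\Big)^{\frac\alpha{d+2\alpha}}.
\]
\end{crllr}

Since $\log(ek)\lesssim\log(1/h_0)$, these rates meet the lower bound of \cite[Theorem 4.3]{Henneuse} for every $h_0$ above the threshold. When the number of modes is bounded, no logarithm remains.

\subsection{Lower bounds}
The lower bounds hold on the original classes. Fix $d$, $0<C<L$, $\alpha\in(0,1]$ and $R_\mu\le2^{-10}$, and write $S(\mu,h_0)=S_d(L,\alpha,\mu,R_\mu,C,h_0)$; the value of $R_\mu$ stays the same when $\mu$ varies. Let $\eta\in(0,1/4]$ and $0<\um\le\mu\le d^{-1/2}$, with $\um=\mu=1$ if $d=1$. Put
\[
\Psi_-(\mu,t)=t\,\mu^{1-d}+\frac{\mu^{-d}}{\lambda(\mu)},\qquad
\lambda(\mu)=\begin{cases}\log^2(e/\mu)&\text{if }d=2,\\1&\text{otherwise.}\end{cases}
\]
Thus $\Psi_-=\Psi$ when $d\ne2$. When $d=2$, the two are of the same order if $t\gtrsim1/\mu$.

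\begin{thrm}\label{thm:threshold}
For $\eps\in(0,1)$ there is $c=c(d,L,C,\alpha,\eps)>0$ with the following property. Let $h_0\le c$ and $\mu^{-d}\le n^{1-\eps}$. Suppose that an estimator of $k$ is correct with probability at least $1-\eta$ at every density of $S(\mu,h_0)$ with at most two modes, and at every unimodal density of $S(\um,c)$. Then
\[
nh_0^{d+2\alpha}\ge c\Big(\mu^{1-d}\log n+\Psi_-\big(\um,\log(1/\eta)\big)\Big).
\]
\end{thrm}

This is the converse of \eqref{eq:sep} for the choice $\Lambda=K_0$, which depends on neither $\mu$ nor $h_0$. Take $\eta$ fixed and $d\ge3$. The case $\um=\mu$ shows that the threshold for known $\mu$ is $nh_0^{d+2\alpha}\asymp\Psi(\mu,\log n)$. When $\um^{-d}\le n^{1-\eps}$, the class $S(\um,c)$ lies far above its own threshold, so an adaptive estimator has to be correct on it. Hence one estimator attains the known-$\mu$ threshold for all $\mu\in[\um,d^{-1/2}]$ if and only if $\um\gtrsim(\log n)^{-1/d}$.

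\begin{thrm}\label{thm:rates}
There is $c=c(d,L,C,\alpha)>0$ with the following property. Let $h_0\le c$, $1\le k\le(32h_0)^{-d}$ and
\[
h=c\,\min\Big\{h_0,\ \big(\Psi_-(\mu,\log(k/\eta))/n\big)^{\frac1{d+2\alpha}}\Big\}.
\]
For every estimator of the set of modes, there is $f\in S(\mu,h_0)$ with exactly $k$ modes at which the Hausdorff error is at least $h/2$ with probability greater than $\eta$. For every estimator of $\max_im_i$, there is such an $f$ at which the error is at least $Ch^\alpha/4$ with probability greater than $\eta$.
\end{thrm}

Under \eqref{eq:sep} the minimum is of the order of its second term. So, apart from the factor $\lambda$ in the plane, the rates of Theorem \ref{thm:main} are optimal jointly in $n$, $k$, $\mu$ and $\eta$.

\section{Proofs of main results}\label{sec:proofs}
\subsection{Proof of Theorem \ref{thm:main}}
In this subsection, the constants $c_1,c_2,c_3$ and those hidden in $\lesssim$ and $\asymp$ depend only on $\theta$. We use an auxiliary constant $K_1$, taken large in terms of $\theta$, and then take $K_0$ large in terms of $\theta$ and $K_1$. Hidden constants never depend on $K_0$ or $K_1$. Since $K_0\le\Lambda\le\log n$, both $\Lambda$ and $n$ may be assumed large. We write $m=\max f$, so that $1\le m\le\kappa$.

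\subsubsection{Ingredient 1: animals inside level sets}
\begin{lmm}\label{lem:animal}
Let $\ell(w,N)=c_1w\Psi(\mu,N)^{1/d}$, with $c_1=c_1(d)$ large enough. If $\ell(w,N)\le r\le R$, then for every $x$ the annulus $\{y:3r/8\le\|y-x\|\le9r/8\}$ contains a $(w,N)$-animal on which $f\ge f(x)-Lr^\alpha$.
\end{lmm}
\begin{proof}
The hypothesis gives $w\le\mu r/c_1$ and $Nw^d\le\mu^{d-1}r^d/c_1^d$. Let $U$ be the $\mu r/16$-neighbourhood of the path $P$ of \textbf{B1}. Every hyperplane that cuts the chord of $P$ orthogonally meets $P$, so it meets $U$ in a set containing a $(d-1)$-dimensional ball of radius $\mu r/16$. Hence $|U|\ge c(d)\mu^{d-1}r^d\ge Nw^d$ for $c_1$ large. The cells that meet $U$ therefore form a connected family with at least $N$ members. If $c_1\ge16\sqrt d$, they lie within $\mu r/8$ of $P$. Take a connected subfamily of size $N$.
\end{proof}

\subsubsection{Ingredient 2: concentration over animals}
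\begin{lmm}\label{lem:conc}
Fix $w\in\mathcal W$, $N\ge1$, $u\ge0$ and a finite nonempty set $Z\subset\R^d$. Put
\[
q(A)=\frac1N\max\Big\{N+u,\ \log\big(1+\dist(A,Z)/w\big)\Big\}.
\]
With probability at least $1-|Z|e^{-N-u}$, every $(w,N)$-animal $A$ satisfies
\[
\big|\hat f(A)^{1/2}-\bar f(A)^{1/2}\big|\le s(w)\sqrt{q(A)}\qquad\text{and}\qquad|\hat f(A)-\bar f(A)|\le3\sqrt m\,s(w)q(A).
\]
\end{lmm}
\begin{proof}
The second inequality follows from the first, since $s(w)\le1\le m$ and $q(A)\ge1$. A binomial proportion $\hat p$ with mean $p$ satisfies $\mathbb P(|\sqrt{\hat p}-\sqrt p|>x)\le2e^{-nx^2}$ \cite{Okamoto}. This is Chernoff's bound combined with the fact that the Kullback--Leibler divergence dominates the squared Hellinger distance. So the first inequality fails at a given $A$ with probability at most
\[
2e^{-12dNq(A)}\le2e^{-6d(N+u)}\big(1+\dist(A,Z)/w\big)^{-6d}.
\]
Assign to $A$ one of its cells $H$ and a point $z\in Z$ with $\dist(H,z)=\dist(A,Z)$. For each $z$,
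\[
\sum_H\big(1+\dist(H,z)/w\big)^{-6d}\le\sum_{j\ge0}(2j+4)^d(1+j)^{-6d}\le2\cdot4^d .
\]
The union bound gives $|Z|\,4^{d+1}9^{dN}e^{-6d(N+u)}$, which is at most $|Z|e^{-N-u}$ because $144<e^5$.
\end{proof}

\subsubsection{Ingredient 3: peaks and modes}
\begin{lmm}\label{lem:peak}
Write $\sigma=\sigma(w)$ and $\ell=\ell(w,N)$. Suppose that $2\ell\le r\le R/8$, and that $|\hat f(A)-\bar f(A)|\le\sigma$ for all $(w,N)$-animals $A\subset\cB(z,10r)$.
\begin{enumerate}
\item[(i)] If $z$ is an $(r,w,N)$-peak, then $\sigma\le L(8r)^\alpha$.
\end{enumerate}
Suppose in addition that $L\ell^\alpha\le\sigma$.
\begin{enumerate}
\item[(ii)] If $z$ is an $(r,w,N)$-peak, then the maximum of $f$ on $\cB(z,4r)$ is attained at a mode $x\in B(z,3r)$, and $f(y)\le f(x)-\sigma$ whenever $3r\le\|y-z\|\le4r$.
\item[(iii)] If a mode lies within $r/4$ of $z$, and if $11r\le h_0$ and $8\sigma\le Cr^\alpha$, then $z$ is an $(r,w,N)$-peak.
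\end{enumerate}
\end{lmm}
\begin{proof}
For (i) and (ii), let $A$ be the animal in the definition of a peak, and pick $x'\in A$ with $f(x')\ge\bar f(A)\ge\hat f(A)-\sigma$.

(i) Lemma \ref{lem:animal} at $x'$ with radius $8r$ gives an animal $A'$ in the shell with $\hat f(A')\ge\hat f(A)-2\sigma-L(8r)^\alpha$. Since $\hat f(A')<\hat f(A)-4\sigma$, the claim follows.

(ii) Let $3r\le\|y-z\|\le4r$. Lemma \ref{lem:animal} at $y$ with radius $\ell$ gives an animal $A'$ in the shell with $\hat f(A')\ge f(y)-2\sigma$. Thus $f(y)\le\hat f(A)-2\sigma\le f(x')-\sigma$. By upper semicontinuity, $f$ has a maximizer $x$ on $\cB(z,4r)$. It lies in $B(z,3r)$ and $f(x)\ge\sigma>0$, so it is a mode.

(iii) Let $x$ be the mode. Lemma \ref{lem:animal} at $x$ with radius $\ell$ gives an animal $A\subset\cB(z,r)$ with $\hat f(A)\ge f(x)-2\sigma$. By \textbf{B2}, every animal $A'$ in the shell has $\hat f(A')\le f(x)-Cr^\alpha+\sigma\le f(x)-7\sigma$.
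\end{proof}

\subsubsection{Assembling the ingredients: the number of modes}
\textbf{Orders of magnitude.} Put $Y=\Psi(\mu,N_1)+\Xi$. Since $N_2\lesssim\log(1/\eta)+1/\um+\log\log n$, we have
\[
\Xi\lesssim\Lambda\Psi(\um,\log(1/\eta))+\Lambda\um^{1-d}\log\log n .
\]
The last term is at most $\Lambda^2\um^{-d}$ if $\log\log n\le\Lambda/\um$, and at most $(\log\log n)^{d+1}\lesssim\log n$ otherwise. Also $N_1\lesssim N_2\log n$. The hypotheses of the theorem then give
\begin{equation}\label{eq:Y}
Y\lesssim nh_0^{d+2\alpha}/K_0,\qquad \max\{\Xi,\log n\}\le Y\lesssim\Xi\log n,\qquad Y\le n^{1-\eps/2}.
\end{equation}
In particular, every scale has $\log(1/r)\asymp\log n$ and $96r\le R$. Note also that $|\mathcal W|\le\log_2n$.

\medskip\noindent\textbf{The first sample.} Apply Lemma \ref{lem:conc} to $\hat f_1$ for each $w\in\mathcal W$, with $N=N_1$, $u=0$ and $Z=\{0\}$. The resulting event $E_1$ fails with probability at most $(\eta/n)^3\log_2n\le\eps\eta/3$. Animals that meet the cube have $q(A)=1$, and the others have $\hat f_1(A)=\bar f(A)=0$.

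We have $\ell(w_{\min},N_1)^d\lesssim Y/n\le n^{-\eps/2}$. So Lemma \ref{lem:animal}, at a global maximum, gives a $(w_{\min},N_1)$-animal with $\bar f(A)\ge9m/16$. Since $s(w_{\min})\le1/4\le\sqrt m/4$, on $E_1$ we get $\sqrt m/2\le\sqrt{\hat\kappa/4}\le5\sqrt m/4$. Thus $m\le\hat\kappa\le7m$, and
\[
\sigma(w)\asymp(nw^d)^{-1/2},\qquad|\hat f_1(A)-\bar f(A)|\le\sigma(w)\quad\text{for all }(w,N_1)\text{-animals},\ w\in\mathcal W .
\]

\noindent\textbf{The second sample.} Condition on the first sample, in $E_1$. For each scale with $Z_\tau\ne\emptyset$, apply Lemma \ref{lem:conc} to $\hat f_2$ with $N=N_2$, $u=0$, and $Z$ the set of witnesses. There are $O(\log^4n)$ witnesses in total, and $e^{-N_2}\le\eta/\log^8n$. So the resulting event $E_2$ fails with probability at most $\eps\eta/3$.

By \eqref{eq:scale}, $r/w\le2N_2\um^{-d}\log^3n\le2N_2e^{N_2/2}$, so $\log(1+120r/w)\le N_2$. On $E_2$ we therefore have $|\hat f_2(A)-\bar f(A)|\le\sigma(w)$ for all $(w,N_2)$-animals within $120r$ of a witness. Moreover, $\mu\ge\um$ and \eqref{eq:scale} give $\ell(w,N_2)\le c_1\Lambda^{-1/d}r$. Since $\Lambda$ is large, we obtain the following.
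\begin{itemize}
\item[(F2)] For $\hat f_2$, at the witnesses and with radius $12r$, Lemma \ref{lem:peak}(i) applies at every scale. Parts (ii) and (iii) apply at every scale with $\sigma(w)\gtrsim r^\alpha/\log\Lambda$.
\end{itemize}
From now on we work on $E_1\cap E_2$.

\medskip\noindent\textbf{A reference scale.} Let $r_*$ be the smallest power of two with $nr_*^{d+2\alpha}\ge K_1Y$, and let $w_*$ be the smallest power of two with $8\sigma(w_*)\le Cr_*^\alpha$. Then
\begin{equation}\label{eq:star}
\sigma(w_*)\asymp r_*^\alpha,\qquad(r_*/w_*)^d\asymp nr_*^{d+2\alpha}\asymp K_1Y,\qquad200r_*\le h_0,
\end{equation}
where the last inequality follows from \eqref{eq:Y} for $K_0$ large. The pair $\tau_*=(r_*,w_*)$ is a scale. Indeed, the first condition of \eqref{eq:scale} follows from \eqref{eq:Y} and \eqref{eq:star}. The second holds because $r_*^{d+4}\le r_*^{d+2\alpha}\lesssim K_1(\Xi/n)\log n$ and $\Xi/n\le n^{-\eps/2}$. Finally, $w_*\le r_*\le 1$ and $\sigma(w_*)$ is small, so both numbers belong to $\mathcal W$.

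If a scale has $\sigma(w)\gtrsim r_*^\alpha$, then $w\lesssim w_*$, and so $\ell(w,N_1)\lesssim w_*Y^{1/d}\lesssim K_1^{-1/d}r_*$. Since $K_1$ is large, we obtain the following.
\begin{itemize}
\item[(F1)] For $\hat f_1$ and with radius $r$, all parts of Lemma \ref{lem:peak} apply at every point and every scale with $\min\{r^\alpha,\sigma(w)\}\gtrsim r_*^\alpha$.
\end{itemize}
Apply (F1) to $\tau_*$ and write $Z_*=Z_{\tau_*}$. By part (ii), each point of $Z_*$ is within $3r_*$ of a mode, and distinct points give distinct modes. Conversely, each mode $x$ is within $r_*/4$ of a grid point, which is a peak by part (iii). By maximality, some $z\in Z_*$ is within $80r_*$ of that peak. The mode close to $z$ is within $84r_*<h_0$ of $x$, so it equals $x$. We have shown that
\begin{equation}\label{eq:Zstar}
|Z_*|=k\quad\text{and every mode is within }3r_*\text{ of }Z_* .
\end{equation}
Each witness of $\tau_*$ is within $12r_*/4$ of a mode, and $11\cdot12r_*\le h_0$. By (F2) and part (iii), $\tau_*$ is confirmed.

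\medskip\noindent\textbf{The exponent.} By (F2) and part (i), every confirmed scale has $\sigma(w)\lesssim r^\alpha$. The confirmed scale $\tau_*$ has $\sigma(w_*)\gtrsim r_*^\alpha$. As $\log(1/r)\asymp\log n$ at all scales,
\begin{equation}\label{eq:alpha}
|\hat\alpha-\alpha|\lesssim1/\log n,\qquad\text{and hence}\qquad r^{\hat\alpha}\asymp r^\alpha\ \text{ at all scales.}
\end{equation}
Since $\Lambda$ is large, $\tau_*$ is retained, and $\hat k\ge k$.

\medskip\noindent\textbf{No retained list is too long.} Let $\tau=(r,w)$ be retained. By \eqref{eq:alpha}, (F2) and part (ii), each of its witnesses is within $36r$ of a mode. One of the witnesses is a point of $Z_\tau$ farthest from $Z_*$. By \eqref{eq:Zstar}, \emph{every} point of $Z_\tau$ is therefore within $36r+3r_*$ of $Z_*$.

Suppose that $|Z_\tau|>k$. Two points of $Z_\tau$ then have the same nearest point in $Z_*$, so the closest pair $z,z'$ of $Z_\tau$ satisfies
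\[
80r\le\|z-z'\|\le72r+6r_* .
\]
This forces $r\le r_*$. Both $z$ and $z'$ are witnesses, so each has a mode within $36r$. These two modes are distinct, and their distance is at most $144r+6r_*\le150r_*<h_0$. This contradicts \textbf{B2}. Hence $\hat k=k$.

\subsubsection{Assembling the ingredients: locations and maxima}
\textbf{The windows.} The scale $\tau_*$ competes in the choice of $\hat\tau$. By \eqref{eq:star} and \eqref{eq:alpha}, $\hat r\gtrsim r_*$ and $\sigma(\hat w)\gtrsim r_*^\alpha$, so (F1) applies to $\hat\tau$. The $k$ balls $W_i$ are disjoint and each contains a mode, so each contains exactly one. Call it $x_i$. By Lemma \ref{lem:peak}(ii), $x_i\in B(z_i,3\hat r)$, and $f\le m_i-\sigma(\hat w)$ on $\partial W_i$. We claim that
\begin{equation}\label{eq:growth}
m_i-f(y)\gtrsim\min\{\|y-x_i\|,r_*\}^\alpha\qquad\text{for }y\in W_i .
\end{equation}
On $\cB(x_i,r_*)$ this is \textbf{B2}. Now take a maximizer of $f$ on the compact set $W_i\setminus B(x_i,r_*)$, if this set is not empty. The maximizer is not a mode. So it lies on $\partial W_i$, or it lies on $\partial B(x_i,r_*)$, or $f$ vanishes there. In each case its value is at most $m_i-\min\{\sigma(\hat w),Cr_*^\alpha\}$, which proves \eqref{eq:growth}.

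Since $\hat\tau$ is retained, $(n\hat w^d)^{-1}\gtrsim\hat r^{2\alpha}/\log^2\Lambda$. With \eqref{eq:scale}, this gives $n\hat r^{d+2\alpha}\lesssim\Xi\log^3n$, and so
\begin{equation}\label{eq:rhat}
\hat r\lesssim r_*\log^3n .
\end{equation}

\noindent\textbf{The third sample.} We have $k\lesssim h_0^{-d}\le n$, so $t\le N_1$. Set
\[
h_1=(t/n)^{1/(d+2\alpha)},\qquad h=(\Psi(\mu,t)/n)^{1/(d+2\alpha)},\qquad\sigma_j=\sigma(w_j)=2^{jd/2}\sigma_0 .
\]
Then $h_1\le h\le K_1^{-1/(d+4)}r_*$. By \eqref{eq:alpha}, the quantity that defines $w_0$ is of order $h_1^\alpha$. For large $n$ it lies between $\sigma(1)\asymp n^{-1/2}$ and $\sigma(w_{\min})\asymp1$. Hence $\sigma_0\asymp h_1^\alpha$ and $w_0^d\asymp h_1^d/t$.

Condition on the first two samples. For each $j$, apply Lemma \ref{lem:conc} to $\hat f_3$ with $w=w_j$, $N=t+j^2$, $u=\log(6/\eps)$ and $Z=\{x_1,\dots,x_k\}$. The resulting event $E_3$ fails with probability at most $\sum_jke^{-t-j^2-u}\le\eps\eta/3$. We now work on $E_3$ as well.

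Let $A\subset W_i$ be a $(w_j,t+j^2)$-animal. Put $\Delta=m_i-\bar f(A)\ge0$ and $D=\dist(A,x_i)$. By \eqref{eq:growth}, $\min\{D,r_*\}/h_1\lesssim(\Delta/\sigma_0)^{1/\alpha}$. If $D>r_*$, we also use $D\lesssim r_*\log^3n$, from \eqref{eq:rhat}, and $\log n\le Y\le t(r_*/h_1)^{d+2\alpha}$. In both cases,
\[
\log(1+D/h_1)\lesssim1+\log t+\log(1+\Delta/\sigma_0).
\]
Since $h_1/w_j\lesssim2^jt$, it follows that
\[
\log(1+D/w_j)\le c_2\big(1+\log t+j+\log(1+\Delta/\sigma_j)\big).
\]
Choose $j_0=j_0(\theta)$ such that $j_0^2\ge\max\{u,2c_2\}$, and such that $c_2(1+\log t+j)\le t+j^2$ for all $t\ge1$ and $j\ge j_0$. For $j\ge j_0$ we get $q(A)\le2+\Delta/(2\sigma_j)$. For $j<j_0$ we get
\[
q(A)\le O(1)+c_2\log(1+\Delta/\sigma_j)\le O(1)+\Delta/(2\sigma_j),
\]
and $\sigma_j\lesssim\sigma_0\lesssim h^\alpha$. So in all cases $|\hat f_3(A)-\bar f(A)|\le2\sigma_j+\Delta/2+c_3h^\alpha$, that is,
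\begin{equation}\label{eq:score}
m_i-\tfrac32\Delta-4\sigma_j-c_3h^\alpha\ \le\ \hat f_3(A)-2\sigma_j\ \le\ m_i-\tfrac12\Delta+c_3h^\alpha .
\end{equation}

\noindent\textbf{Conclusion.} Let $j\ge0$ be the least index with $\sigma_j\ge h^\alpha$. Then $\sigma_j\asymp h^\alpha$, so $w_j\in\mathcal W$ and $w_j^d\asymp h^d/\Psi(\mu,t)$. Since $(h/h_1)^{d+2\alpha}\le2\mu^{-d}$, we have $j\lesssim1+\log(1/\mu)$, and so $j^2\lesssim1/\mu$. Therefore $\Psi(\mu,t+j^2)\lesssim\Psi(\mu,t)$, and $\ell=\ell(w_j,t+j^2)$ satisfies $\ell\lesssim h$. For $K_1$ large this gives $2\ell\le\hat r$. Lemma \ref{lem:animal} at $x_i$ with radius $\ell$ then provides an animal in $W_i$ with $\Delta\lesssim h^\alpha$.

The left side of \eqref{eq:score}, for this animal, gives $m_i-\hat m_i\lesssim h^\alpha$. The right side, for an animal $\hat A_i$ that attains the maximum in \eqref{eq:mhat}, then gives
\[
|\hat m_i-m_i|\lesssim h^\alpha\qquad\text{and}\qquad m_i-\bar f(\hat A_i)\lesssim h^\alpha .
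\]
By Markov's inequality and \eqref{eq:growth}, we have $\min\{\|y-x_i\|,r_*\}\lesssim h$ on at least two thirds of the volume of $\hat A_i$. For $K_1$ large, this means $\|y-x_i\|\lesssim h$. The coordinatewise median therefore satisfies $\|\hat x_i-x_i\|\lesssim h$. Finally, $t\le2\log(k/\eta)$ and $\mathbb P(E_1\cap E_2\cap E_3)\ge1-\eps\eta$. \qed

\subsection{Proof of Theorems \ref{thm:threshold} and \ref{thm:rates}}
Constants now depend only on $d,L,C,\alpha$, and on $\eps$ at the end of the proof of Theorem \ref{thm:threshold}. All our alternatives are obtained by raising a continuous density on a thin random piece.

\subsubsection{Random horns and a testing bound}
The following lemma is proved in Appendix \ref{app:horn}.

\begin{lmm}\label{lem:horn}
Let $K\ge2$ be an integer, $0<h\le1/(100K)$ and $p\in[1/4,1/2]^d$. There is a random open set $M\subset(0,1)^d$, called a horn of aperture $\mu$ with tip $p$, with the following properties.
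\begin{enumerate}
\item[(i)] The pieces $M$ and $(0,1)^d\setminus\cM$ satisfy \textbf{A3} with $\mu$ and $R_\mu=2^{-10}$. The second piece may be empty.
\item[(ii)] We have $p\in\cM$ and $p+he_1\in M$. The only local minimizer of $\|\cdot-p\|$ on $\cM$ is $p$. From each point of $\cM\cap\cB(p,2h)$ starts a curve in $\cM$ whose velocity is within $1/4$ of $e_1$.
\item[(iii)] Let $M'$ be an independent copy and $V=|\cM\cap\overline{M'}\cap\cB(p,Kh)|$. For some $c_4=c_4(d,K)$,
\[
V\le c_4\mu^{d-1}h^d\qquad\text{and}\qquad\mathbb E\exp\Big(\frac V{c_4\lambda(\mu)\mu^dh^d}\Big)\le\frac54 .
\]
\end{enumerate}
\end{lmm}

For a positive function $F$ on the cube, let $\mathbb P_F$ be the law of $3n$ observations with density $F/\int F$.

\begin{lmm}\label{lem:test}
Let $F_0\ge1/2$, and let $p_1,\dots,p_Q\in[1/4,1/2]^d$ be more than $2Kh$ apart. Let $0\le\phi_i\le2Lh^\alpha\one_{\cB(p_i,Kh)}$. Call alternative any function $F=F_0+\phi_i\one_{\cM}$, where $M$ is a realization of the horn of aperture $\mu$ with tip $p_i$. There is $c_5=c_5(d,K,L)>0$ such that, if
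\[
nh^{d+2\alpha}\le c_5\Psi_-(\mu,\log(Q/\eta)),
\]
then every event $E$ with $\mathbb P_{F_0}(E)\le\eta$ has $\mathbb P_F(E)\le1/2$ for some alternative $F$.
\end{lmm}
\begin{proof}
Let $\overline{\mathbb P}$ be the mixture of the laws $\mathbb P_F$ over a uniform index $i$ and a random horn. Let $f_0$ be the normalization of $F_0$. Two normalized alternatives can be written $f=(f_0+\phi)/(1+\int\phi)$ and $f'=(f_0+\phi')/(1+\int\phi')$ with $\phi,\phi'\ge0$. Then
\[
\int\frac{ff'}{f_0}=\frac{1+\int\phi+\int\phi'+\int\phi\phi'/f_0}{(1+\int\phi)(1+\int\phi')}\le1+\int\frac{\phi\phi'}{f_0}.
\]
The last integral is zero if the indices differ, and at most $16L^2h^{2\alpha}V$ otherwise. Hence
\[
\chi^2(\overline{\mathbb P},\mathbb P_{F_0})\le Q^{-1}\big(\mathbb E\exp(48L^2nh^{2\alpha}V)-1\big).
\]
By hypothesis, $nh^{d+2\alpha}$ is at most $2c_5\mu^{1-d}\log(Q/\eta)$ or at most $2c_5\mu^{-d}/\lambda(\mu)$. Take $c_5$ small and use Lemma \ref{lem:horn}(iii). The expectation is at most $(Q/\eta)^{1/16}$ in the first case and at most $5/4$ in the second. Both are at most $1+Q/(16\eta)$, so $\chi^2\le1/(16\eta)$. By the Cauchy--Schwarz inequality, $\overline{\mathbb P}(E)\le\eta+\sqrt{\eta\chi^2}\le1/2$.
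\end{proof}

\subsubsection{Creating, removing and moving a mode}
Fix $C<C_1<C_2<C_3<L$ and an integer $K\ge2$ with $(C_2-C_1)K^\alpha\ge2C_2$. Let $a>0$ be a small constant, and let $h$ and $h_0$ be small in terms of $a$ and $K$. For a finite subset $\mathcal M$ of the cube, put
\[
F_{\mathcal M}=1-\psi(\dist(\cdot,\mathcal M)),\qquad\psi(v)=\min\{C_1v^\alpha,\ a+av\}.
\]
This function is $(C_1,\alpha)$-H\"older on the cube, and its set of local maxima is $\mathcal M$. Also $\psi(v)=C_1v^\alpha$ for $v\le(a/C_1)^{1/\alpha}$.

Each function below is uniformly within $O(a+h^\alpha)$ of $1$. It has the form $F_0+\phi\one_{\cM}$ with $F_0$ and $\phi\ge0$ continuous, so it satisfies \textbf{A2}. It satisfies \textbf{A3} by Lemma \ref{lem:horn}(i). Its normalization therefore belongs to the required class as soon as \textbf{A1} holds with $C_3$ and \textbf{A4} holds with $C_1$.

Given $F_0=F_{\mathcal M}$ and a tip $p$, define
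\begin{equation}\label{eq:bump}
g_p(y)=F_0(p)+2C_2h^\alpha-C_2\|y-p\|^\alpha,\qquad\phi_p=(g_p-F_0)_+ .
\end{equation}
Since $g_p-F_0\le2C_2h^\alpha-(C_2-C_1)\|\cdot-p\|^\alpha$, the function $\phi_p$ is as in Lemma \ref{lem:test}. The alternative $F$ equals $\max\{F_0,g_p\}$ on $\cM$ and $F_0$ elsewhere, so it satisfies \textbf{A1}. A local maximum of $F$ is a local maximum of $F_0$ or of $g_p|_{\cM}$. By Lemma \ref{lem:horn}(ii), it belongs to $\mathcal M\cup\{p\}$.

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
Take $h=h_0$ and $x_0=(3/4,1/2,\dots,1/2)$.

\emph{Creating a mode.} Let $F_0=F_{\{x_0\}}$. Use \eqref{eq:bump} with $Q\asymp h^{-d}$ tips in $[1/4,1/2]^d$, more than $2Kh$ apart, and horns of aperture $\mu$. For $\|y-p\|\le h$,
\[
F(p)-F_0(y)\ge(2C_2-C_1)h^\alpha\ge C_1\|y-p\|^\alpha,\qquad F(p)-g_p(y)=C_2\|y-p\|^\alpha .
\]
So each alternative has exactly the two modes $x_0$ and $p$, and it satisfies \textbf{A4}. The event $\{\hat k\ne1\}$ has probability at most $\eta$ under $F_0$ and at least $3/4$ under every alternative. Lemma \ref{lem:test} gives
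\begin{equation}\label{eq:create}
nh_0^{d+2\alpha}\gtrsim\Psi_-\big(\mu,\log(1/(h_0\eta))\big).
\end{equation}

\emph{Removing a mode ($d\ge2$).} Let $p=x_0-e_1/4$, and dig a moat around $p$:
\[
\phi(y)=C_2\min\big\{\|y-p\|,(2h-\|y-p\|)_+\big\}^\alpha,\qquad F_0=F_{\{x_0\}}-\phi .
\]
For small $a$ and $h$, $F_0$ is the maximum of $1-C_1\|\cdot-x_0\|^\alpha$ and $1-a-a\|\cdot-x_0\|-\phi$, and it equals the second function near $\cB(p,2h)$. So it is $(C_3,\alpha)$-H\"older. For $\|y-p\|\le h$ we have $F_0(p)-F_0(y)\ge(C_2-a)\|y-p\|^\alpha$. If $0<\|y-p\|<2h$, a radial move decreases $\phi$ at rate at least $\alpha C_2>a$, so $y$ is not a local maximum. From any $y\ne x_0$ outside $B(p,2h)$, one can get closer to $x_0$ without entering this ball, moving along its boundary if necessary. Thus $F_0$ has exactly the two modes $x_0$ and $p$, and its normalization lies in $S(\mu,h_0)$.

Now let $F=F_0+\phi\one_{\cM}$, where $M$ is a horn of aperture $\um$ with tip $p$. On $\cM$ we have $F=F_{\{x_0\}}$, so $F$ satisfies \textbf{A1}. The curves of Lemma \ref{lem:horn}(ii) approach $x_0$, so $F$ has no local maximum in $\cM\cap\cB(p,2h)$. Near any other point, $F$ coincides with $F_0$ or with $F_{\{x_0\}}$. Hence $x_0$ is the only mode of $F$, and \textbf{A4} holds up to a radius that does not depend on $h$. The normalization of $F$ is thus a unimodal member of $S(\um,c)$. Lemma \ref{lem:test}, with $Q=1$ and the event $\{\hat k\ne2\}$, gives
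\begin{equation}\label{eq:remove}
nh_0^{d+2\alpha}\gtrsim\Psi_-(\um,\log(1/\eta)).
\end{equation}
For $d=1$, \eqref{eq:remove} is already contained in \eqref{eq:create}.

It remains to show that $nh_0^{d+2\alpha}\gtrsim\mu^{1-d}\log n$. If $h_0^{d+2\alpha}\le n^{-\eps/2}$, this follows from \eqref{eq:create}. Otherwise $nh_0^{d+2\alpha}\ge n^{1-\eps/2}\gtrsim n^{1-\eps}\log n\ge\mu^{1-d}\log n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rates}]
Choose $\mathcal M=\{x_1,\dots,x_k\}\subset[3/8,1/2]^d$ with mutual distances at least $4h_0$, and let $F_0=F_{\mathcal M}$. Use \eqref{eq:bump} with the $Q=k$ tips $p_i=x_i-he_1$. For $c$ small, $(K+1)h\le h_0$ and the hypothesis of Lemma \ref{lem:test} holds.

Consider an alternative $F$ with tip $p=p_i$. It equals $F_0$ outside $B(x_i,h_0)$. We have $x_i\in M$ and $g_p(x_i)=1+(C_2-C_1)h^\alpha>F_0(x_i)$. So $F=g_p$ near $x_i$, and $x_i$ is no longer a mode. Next, $F(p)\ge1+C_1h^\alpha$, so for $\|y-p\|<h_0$,
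\[
F(p)-F_0(y)\ge C_1h^\alpha+C_1\|y-x_i\|^\alpha\ge C_1\|y-p\|^\alpha .
\]
Together with $F(p)-g_p(y)=C_2\|y-p\|^\alpha$, this gives \textbf{A4} at $p$. Thus $F$ has exactly $k$ modes, and their set is at Hausdorff distance $h$ from $\mathcal M$. The integrals of $F$ and $F_0$ differ by $O(h^{d+\alpha})$, so after normalization their maxima differ by at least $Ch^\alpha/2$.

Let $E$ be the event that the estimated set is at Hausdorff distance at least $h/2$ from $\mathcal M$. Either $\mathbb P_{F_0}(E)>\eta$, or by Lemma \ref{lem:test} some alternative has $\mathbb P_F(E^c)\ge1/2$. In the second case, the error at $F$ is at least $h/2$ on $E^c$. The same argument applies to $\max_im_i$, with $Ch^\alpha/4$ in place of $h/2$.
\end{proof}

\section{Discussion}
For fixed parameters, in every dimension, the threshold and the two rates are now known up to constants, and none of them is worsened when the parameters are unknown. For $d\ge3$ their dependence on the aperture is also exact, over the range $\um\ge n^{-1/d+\eps}$. Ignoring the aperture then has a single cost, the term $\um^{-d}$ in the threshold. It comes from thin ridges that join an apparent mode to higher ground.

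In the plane, we have not determined the exact order of the term $\mu^{-2}$ when it dominates: our bounds differ by $\log^2(e/\mu)$. Logarithmic corrections do occur in the detection of planar lattice paths \cite{ACHZ}, so the upper bound may be improvable there. Our lower bounds cover $\alpha\le1$, the range of \cite{Henneuse}, while Theorem \ref{thm:main} allows $\alpha\le2$. Finally, the procedure is a theoretical one. Its constants are large, it enumerates animals, and we have not tested it numerically.

\appendix
\section{Proof of Lemma \ref{lem:inclusion}}\label{app:inclusion}
Let $f_i$ be the continuous extension of $f|_{M_i}$ to $\cM_i$. By \textbf{A2}, $f=\max_if_i\one_{\cM_i}$, which is upper semicontinuous. If $x$ is a local maximum in the cube, then \textbf{A4} and $h_0\le1/2$ give $f(x)\ge Ch_0^\alpha$. So the modes are unchanged by the extension, and \textbf{B2} holds.

Fix a nonempty piece $M_i$ and let $\Sigma=\partial M_i$. By \eqref{eq:slope}, $\nabla_\Sigma$ vanishes at a maximizer of $d_\Sigma$ on $\cM_i$. By \textbf{A3}, $M_i$ therefore contains a ball of radius $R_\mu$. Since $f$ is a density, $f_i\le|B(0,R_\mu)|^{-1}+L\sqrt d=:\kappa$.

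We turn to \textbf{B1}, which is a path version of \cite[Lemma 3.1]{CCLT}. It is trivial when $f(x)=0$. Otherwise choose $i$ with $x\in\cM_i$ and $f(x)=f_i(x)$. Let $r\le R_\mu/3$, pick $x'\in M_i$ with $\|x'-x\|\le r/8$, and put
\[
g(y)=d_\Sigma(y)-\tfrac\mu2\|y-x'\| .
\]
Let $U$ be the component of the open set $\{g>0\}$ that contains $x'$. It avoids $\Sigma$, so $U\subset M_i$.

We claim that $U\not\subset B(x',r)$. This is clear if $d_\Sigma(x')\ge2r$. Suppose instead that $d_\Sigma(x')<2r$ and $U\subset B(x',r)$. Since $g$ vanishes on $\partial U$, it attains its maximum over $\overline U$ at a point of $U$. There $0<d_\Sigma<3r\le R_\mu$. By \textbf{A3} and \eqref{eq:slope}, $d_\Sigma$ increases at rate at least $\mu$ in some direction, so $g$ increases too. This contradiction proves the claim.

As $U$ is path-connected, it contains a path $P$ that lies in the annulus $\{5r/8\le\|y-x'\|\le7r/8\}$ and joins its two boundary spheres. This path lies in $\{r/2\le\|y-x\|\le r\}$, and its endpoints are at least $r/4$ apart. On $P$ we have $d_\Sigma>5\mu r/16$. So the points within $\mu r/8$ of $P$ belong to $M_i\cap\cB(x,9r/8)$, where $f\ge f(x)-2Lr^\alpha$. \qed

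\section{Proof of Lemma \ref{lem:horn}}\label{app:horn}
If $\mu>1/(800K)$, which covers $d=1$, take $M=(0,1)^d$. Then (i) and (ii) hold, and (iii) follows from $V\le(2Kh)^d$. We now assume that $d\ge2$ and $\mu\le1/(800K)$.

\medskip\noindent\textbf{Construction.} Let $J\ge2$ be the integer for which $b=2^{-J-1}h$ lies in $[100K\mu h,200K\mu h)$. For $0\le j\le J$, put $a_j=2^{-j/4}/7$ if $d\ge3$ and $a_j=1/(J+1)$ if $d=2$, so that $\sum_ja_j\le1$. Let the $U_{j,i}$ be independent and uniform in the unit ball of $e_1^\perp$. As in \cite{HM}, we add independent velocities on dyadic blocks. Set $\zeta(0)=0$ and
\[
\zeta'(s)=\frac14\sum_{j=0}^Ja_j\,\dist\Big(\frac s{2^jb},\mathbb Z\Big)\,U_{j,\lfloor s/(2^jb)\rfloor},\qquad0\le s\le h/2 .
\]
This derivative vanishes at $0$ and at $h/2$. Extend $\zeta$ to $[0,h]$ by $\zeta(h-s)=\zeta(s)$, then periodically to $[0,2Kh]$, then by zero to $[0,1/8]$. We have $\|\zeta'\|\le1/8$, and $\zeta'$ is $1/b$-Lipschitz. For $0\le s\le1/8$ define
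\[
\gamma(s)=p+se_1+\zeta(s),\qquad\rho(s)=2\mu s+\tfrac14(s-\tfrac1{16})_+^2,\qquad M=\bigcup_sB(\gamma(s),\rho(s)).
\]
Note that $2\mu\le\rho'\le1/8$, $\rho''\le1/2$ and $2^{-10}\le\rho(1/8)\le1/64$. Let
\[
\varphi(x)=\min_s\big(\|x-\gamma(s)\|-\rho(s)\big),
\]
so that $M=\{\varphi<0\}$ and $\cM=\{\varphi\le0\}$.

\medskip\noindent\textbf{Proof of (i), inside $M$.} Let $x\in M$, and let $s>0$ attain the minimum in $\varphi(x)$. If $x\ne\gamma(s)$, let $v$ be the unit vector from $\gamma(s)$ towards $x$. Minimality gives $\langle v,\gamma'(s)\rangle+\rho'(s)=0$, with $\ge$ in place of $=$ when $s=1/8$. If $x=\gamma(s)$, choose any unit vector $v$ that satisfies this equality. Put $y=\gamma(s)+\rho(s)v$. We show that $y\notin M$.

Let $G(s')=\|y-\gamma(s')\|^2-\rho(s')^2$. Then $G(s)=0$ and $G'(s)=0$, with $G'(s)\le0$ when $s=1/8$. If $|s'-s|\le4\rho(s)$, then $\|y-\gamma(s')\|\le\frac{11}2\rho(s)\le11\rho(s')$. Moreover, $\rho\le4K\mu h$ wherever $\gamma''\ne0$. So, almost everywhere on this interval,
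\[
\tfrac12G''=\|\gamma'\|^2-\langle y-\gamma,\gamma''\rangle-\rho'^2-\rho\rho''\ge1-\tfrac{44}{100}-\tfrac1{64}-\tfrac1{128}>0,
\]
and $G\ge0$ there. If $|s'-s|>4\rho(s)$, then
\[
\|y-\gamma(s')\|\ge|s'-s|-\rho(s)\ge\rho(s)+|s'-s|/2\ge\rho(s').
\]
Hence $y\notin M$. Since $\|x-y\|=-\varphi(x)$ and $B(x,-\varphi(x))\subset M$, we get $d_{\partial M}=-\varphi$ on $M$.

If $x\ne\gamma(s)$, this function increases at rate $1$ when $x$ moves towards $\gamma(s)$. If $x=\gamma(s)$ with $s<1/8$, it increases along $\gamma$ at rate at least $\rho'/\|\gamma'\|\ge\mu$. By \eqref{eq:slope}, $\|\nabla_{\partial M}\|\ge\mu$ on $M$, except at $\gamma(1/8)$, where $d_{\partial M}\ge2^{-10}$.

\medskip\noindent\textbf{Proof of (i), outside $M$.} Let $x\notin M$ with $x\ne p$. Suppose that $s<s'$ both attain the minimum in $\varphi(x)$. Write $x=\gamma(s)+Dv=\gamma(s')+D'v'$ with unit vectors $v,v'$; then $0<D\le D'$. Minimality gives $\langle v,\gamma'(s)\rangle\le0$ and $\langle v',\gamma'(s')\rangle\ge-1/8$. Hence $\langle v,e_1\rangle\le1/8$ and $\langle v',e_1\rangle\ge-1/4$, and
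\[
s'-s=\langle Dv-D'v',e_1\rangle\le3D'/8 .
\]
So $\|Dv-D'v'\|=\|\gamma(s')-\gamma(s)\|\le D'/2$, and the angle between $v$ and $v'$ is at most $\pi/6$. It follows that $\varphi$ increases at rate at least $\cos(\pi/6)$ in the direction $v$ attached to any one minimizer.

Outside $\cM$ we have $d_{\partial M}=\varphi$, so $\|\nabla_{\partial M}\|\ge\mu$ there. The same bound shows that each point of $\partial M$ is a limit of points outside $\cM$. So the boundary of the second piece is $\partial M\cup\partial[0,1]^d$. These two sets are more than $1/8$ apart and each has $\mu$-reach at least $2^{-10}$, so their union does too.

\medskip\noindent\textbf{Proof of (ii).} We have $p=\gamma(0)$ and $p+he_1=\gamma(h)$. Each point of $\cM$ lies on a curve $s\mapsto\gamma(s)+\rho(s)v$ with $\|v\|\le1$. This curve stays in $\cM$, starts at $p$, and has velocity within $1/4$ of $e_1$. Along it, the distance to $p$ is strictly increasing and at least $3s/4$. This proves (ii).

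\medskip\noindent\textbf{Proof of (iii).} By the last remark, a point $y\in\cM\cap\cB(p,Kh)$ has parameter at most $2Kh$ on its curve. So it lies within $3\rho(2Kh)=12K\mu h\le b/2$ of $\gamma(\langle y-p,e_1\rangle)$. Let $\tilde\zeta$ be the path that defines $M'$, and let $I$ be the length of $\{s\in[0,h/2]:\|\zeta(s)-\tilde\zeta(s)\|\le b\}$. Slicing orthogonally to $e_1$, and using symmetry and periodicity, we get
\[
V\lesssim(\mu h)^{d-1}I ,
\]
with constants that depend only on $d$ and $K$. Since $I\le h$, the first bound follows.

Fix $\tilde\zeta$. If $0\le s<s'\le h/2$ and $s'-s\ge2^{j+1}b$, then $[s,s']$ contains a whole block of length $2^jb$. The variable $U$ of this block does not affect $\zeta|_{[0,s]}$, and it contributes $a_j2^jb\,U/16$ to $\zeta(s')$. Given $\zeta|_{[0,s]}$, the probability that $\|\zeta(s')-\tilde\zeta(s')\|\le b$ is therefore at most $(16/(a_j2^j))^{d-1}$. So the conditional expectation of the part of $I$ that comes after $s$ is at most
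\[
\beta=2b+\sum_{j=0}^J2^{j+1}b\Big(\frac{16}{a_j2^j}\Big)^{d-1}\lesssim\lambda(\mu)\,\mu h .
\]
Indeed, the sum is $O(b\sum_j2^{-j/2})$ when $d\ge3$, and $O(bJ^2)$ when $d=2$.

Write $I^\nu$ as $\nu!$ times an integral over $s_1<\dots<s_\nu$, and condition successively, as in Khas'minskii's lemma. This gives $\mathbb EI^\nu\le\nu!\,\beta^\nu$ for every integer $\nu\ge1$. Therefore $\mathbb E\exp(I/(5\beta))\le5/4$, which is the second bound. \qed

\end{document}
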